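\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}

\newcommand{\gel}{\textsf{gel}\xspace}
\newcommand{\GEL}{\textup{GEL}\xspace}
\newcommand{\Ocal}{\mathcal{O}}

\title{On computing good edge-labelings of graphs\\ close to a star forest: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A labeling of the edges of a graph by real numbers is \emph{good} if no vertex can be reached from another one along two different paths with non-decreasing labels. The \GEL problem asks whether a given graph has such a labeling. De Andrade, Ara\'ujo, Morelle, Sau, and Silva proved that it can be solved in time $2^{\Ocal(k^4\log k)}\cdot n^{\Ocal(1)}$ when the $n$-vertex input graph comes with $k$ vertices whose removal leaves a star forest.

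We give a short, self-contained proof of this theorem, with the better running time $2^{\Ocal(k^2\log k)}\cdot n^{\Ocal(1)}$. It rests on one lemma, which replaces an independent set of vertices of degree two by inequalities on the number of non-decreasing paths between their neighbors. The same lemma yields a kernel with $\Ocal(k^3)$ vertices and edges, which answers a question of the same authors.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G$ be a graph and let $\lambda\colon E(G)\to\mathbb{R}$ be an \emph{edge-labeling}. A path from $a$ to $b$ is \emph{increasing} if its labels never decrease as it is traversed from $a$ to $b$. We call $\lambda$ a \emph{good edge-labeling}, or a \gel, if for all vertices $a$ and $b$ at most one path from $a$ to $b$ is increasing. Graphs that have a \gel are \emph{good}, and the others are \emph{bad}.

These labelings go back to the work of Bermond, Cosnard, and P\'erennes~\cite{BCP} on wavelength assignment in optical networks. Minimal bad graphs were studied in~\cite{ACGH,BFT}, and the density of good graphs in~\cite{MMP}. Ara\'ujo, Cohen, Giroire, and Havet~\cite{ACGH} established the \textsf{NP}-completeness of the recognition problem:

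\begin{center}
\fbox{\begin{minipage}{0.6\textwidth}
\textsc{Good Edge-Labeling} (\GEL)\\[1mm]
\textbf{Input:} A graph $G$.\\[1mm]
\textbf{Question:} Is $G$ good?
\end{minipage}}
\end{center}

Its parameterized complexity was first investigated by de Andrade, Ara\'ujo, Morelle, Sau, and Silva~\cite{AAMSS}. Their main algorithmic theorem concerns graphs given with a \emph{star-forest modulator}, that is, a vertex set $X$ such that all components of $G\setminus X$ are stars. It states that \GEL can then be solved in time $2^{\Ocal(k^4\log k)}\cdot n^{\Ocal(1)}$, where $k=|X|$ and $n=|V(G)|$~\cite[Theorem~5.1]{AAMSS}.

The proof in~\cite{AAMSS} takes more than twelve pages. After applying reduction rules, it sorts the stars into three types and their leaves into two. It then brings labelings into a standard form by a case analysis of cycles, guesses the order of $\Ocal(k^4)$ edges, and solves a 2-\textsf{SAT} instance for each guess. At the end of~\cite[Section~5]{AAMSS} the authors outline a shortcut, in which the 2-\textsf{SAT} instance gives way to one intersection of intervals for each star. This is the simplest earlier argument that we know of. It keeps the reduction rules and the types of stars and leaves, and it depends on the analysis of cycles for the fact that different stars do not interfere.

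\subparagraph*{Our contribution and overview of techniques.}
We prove the theorem from the definitions, with $k^2$ in place of $k^4$ (Theorem~\ref{thm:main}). The idea is to remove the leaves of the stars before any label is chosen. A vertex of degree two with neighbors $a$ and $b$ always creates an increasing path from $a$ to $b$ or from $b$ to $a$, so the rest of the graph has to leave one of these two directions free for it. Lemma~\ref{lem:two} says that this obvious condition is also sufficient, for any independent set of such vertices in any graph.

Once the lemma has been applied, what remains is a core with $\Ocal(k^2)$ edges, together with vertices of degree at most one. No path passes through the latter vertices. Hence, for each labeling of the core, we can try all positions for the label of each pendant edge, one edge at a time. The proof needs neither a standard form, nor 2-\textsf{SAT}, nor intervals, and all stars outside the core are treated alike.

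Three ideas are taken from~\cite[Section~5]{AAMSS}: bounding a core through the absence of $K_{2,3}$, guessing its labeling and then handling the stars separately, and giving a very small and a very large label to the two edges at a leaf. Extreme labels appear earlier in the matching-cut lemma of~\cite{ACGH}. What we add is the equivalence in Lemma~\ref{lem:two} and the resulting reduction to pendant edges.

As a by-product we obtain a kernel with $\Ocal(k^3)$ vertices and edges (Theorem~\ref{thm:kernel}). The existence of a polynomial kernel was left open in~\cite[Section~1]{AAMSS}.

\subparagraph*{Further research.}
As in~\cite[Theorem~5.1]{AAMSS}, the number of labels is not minimized here. Our argument also stops at stars, because removing the leaves of a deeper tree may leave more than a pendant edge. Finally, the kernel is larger than the core by a factor of $k$.

\begin{question}
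Does \GEL, parameterized by the size $k$ of a given star-forest modulator, have a kernel with $\Ocal(k^2)$ edges?
\end{question}

\subparagraph*{Organization.}
Section~\ref{sec:defs} fixes the notation and recalls two elementary facts. Section~\ref{sec:fpt} proves the main theorem. The kernel, which is not needed for that proof, is in Section~\ref{sec:kernel}.

\section{Definitions and preliminary results}
\label{sec:defs}

\subparagraph*{Graphs.}
Graphs are finite, simple, and undirected. For $U\subseteq V(G)$, the subgraphs induced by $U$ and by its complement are $G[U]$ and $G\setminus U$. A \emph{star} is a graph $K_{1,r}$ with $r\ge0$. In each star we fix a \emph{center} adjacent to all the other vertices, which are its \emph{leaves}. An \emph{$(a,b)$-path} is a path traversed from $a$ to $b$. For distinct vertices $a,b$ of an edge-labeled graph, $p(a,b)$ is the number of increasing $(a,b)$-paths. Thus a labeling is good exactly when all these numbers are at most one, and the restriction of a \gel to a subgraph is a \gel. Labels need not be distinct. We write $[r]=\{1,\dots,r\}$.

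\subparagraph*{Parameterized complexity.}
A \emph{kernel} is a polynomial-time algorithm that turns an instance with parameter $k$ into an equivalent one whose size and parameter are bounded by a function of $k$.

\medskip
Both observations below are known. The first is a form of the cycle criterion of Bode, Farzad, and Theis~\cite[Lemma~2.1]{BFT}, and the second comes from~\cite{BCP}.

\begin{observation}\label{obs:cycle}
If an edge-labeling is not good, then for some distinct vertices $x,y$ there are two internally disjoint increasing $(x,y)$-paths, which together form a cycle. In particular, a \gel stays good when we add, with arbitrary labels, edges that lie on no cycle of the resulting graph.
\end{observation}

\begin{proof}
Choose $x$, $y$, and two distinct increasing $(x,y)$-paths of minimum total length. If they shared an internal vertex $z$, then their parts from $x$ to $z$ or their parts from $z$ to $y$ would be distinct, contradicting minimality.
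\end{proof}

\begin{observation}\label{obs:small}
A path with two edges is increasing in at least one direction. Consequently, a good graph has no subgraph $K_3$ or $K_{2,3}$.
\end{observation}

\begin{proof}
Start with an edge of minimum label. Since a single edge is increasing in both directions, every labeled $K_3$ or $K_{2,3}$ has two vertices with $p(a,b)+p(b,a)\ge3$.
\end{proof}

\section{FPT algorithm for GEL with a star-forest modulator}
\label{sec:fpt}

This section contains the whole proof of the main theorem.

\begin{theorem}\label{thm:main}
Given an $n$-vertex graph $G$ and a star-forest modulator $X$ of $G$ of size $k$, one can find a \gel of $G$, or conclude that $G$ is bad, in time $2^{\Ocal(k^2\log k)}\cdot n^{\Ocal(1)}$.
\end{theorem}

\subparagraph*{Removing vertices of degree two.}
For the moment let $G$ be any graph, and let $L$ be an independent set of vertices of degree at most two. For distinct $a,b\notin L$, let $\ell(a,b)$ be the number of common neighbors of $a$ and $b$ in $L$. For $U\subseteq V(G)\setminus L$, we call an edge-labeling of $G[U]$ \emph{feasible} if it is good and
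\begin{equation}\label{eq:feasible}
p(a,b)+p(b,a)+\ell(a,b)\le 2
\end{equation}
for all distinct $a,b\in U$, where $p$ counts paths in $G[U]$.

\begin{lemma}\label{lem:two}
The graph $G$ is good if and only if $G\setminus L$ has a feasible edge-labeling. Moreover, such a labeling can be extended to a \gel of $G$ in polynomial time.
\end{lemma}

\begin{proof}
Restrict a \gel of $G$ to $G\setminus L$. Each path $avb$ with $v\in L$ is increasing in some direction. So the left side of~\eqref{eq:feasible} is at most the total number of increasing $(a,b)$-paths and $(b,a)$-paths in $G$, which is at most two.

Conversely, take a feasible labeling of $G\setminus L$. By Observation~\ref{obs:cycle} we may assume that all vertices of $L$ have degree exactly two. By~\eqref{eq:feasible}, at least $\ell(a,b)$ of the two numbers $p(a,b)$ and $p(b,a)$ are zero. We can therefore name the two neighbors of each $v\in L$ as $a_v$ and $b_v$ in such a way that
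\[
p(a_v,b_v)=0,\quad\text{and the ordered pairs $(a_v,b_v)$, $v\in L$, are all different.}
\]
Give the \emph{low} edges $a_vv$ a common label below all labels of $G\setminus L$, and give the \emph{high} edges $vb_v$ a common label above all other labels.

Suppose that the result is not good, and let $C$ be a cycle formed by two increasing $(x,y)$-paths as in Observation~\ref{obs:cycle}. As the labeling of $G\setminus L$ is good, $C$ contains a vertex $v\in L$, and hence both edges at $v$. On an increasing path the low edges come first and the high edges come last. Thus the low edges of $C$ form a connected graph containing $x$, and the high edges of $C$ form a connected graph containing $y$.

The low edges of $G$ form disjoint stars with centers outside $L$, and so do the high edges. A second vertex $w\in L$ on $C$ would therefore satisfy $a_w=a_v$ and $b_w=b_v$, which is impossible. Hence $C\setminus v$ is a path of $G\setminus L$, and we have $x\in\{a_v,v\}$ and $y\in\{v,b_v\}$. It follows that one of the two increasing $(x,y)$-paths traverses all of $C\setminus v$, from $a_v$ to $b_v$. This contradicts $p(a_v,b_v)=0$.
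\end{proof}

\subparagraph*{The core is small.}
Now let $G$ and $X$ be as in Theorem~\ref{thm:main}. By Observation~\ref{obs:small} we may assume that any two vertices have at most two common neighbors, since otherwise we report that $G$ is bad. Let $B$ be the set of vertices outside $X$ with at least two neighbors in $X$. The \emph{core} $K$ consists of $X$, $B$, and the centers of those stars of $G\setminus X$ that meet $B$. Let $m=|E(G[K])|$.

\begin{claim}\label{cl:core}
We have $|K|\le k+2k^2$ and $m\le 5k^2$.
\end{claim}

\begin{proof}
A vertex of $B$ with $d$ neighbors in $X$ is a common neighbor of $d(d-1)\ge d$ ordered pairs of distinct vertices of $X$. So there are at most $2k^2$ edges between $B$ and $X$. This gives $|B|\le k^2$ and $|K|\le k+2k^2$. At most $k^2$ edges lie inside $X$. Every other edge of $G[K]$ joins a leaf in $B$ to its center, or joins a center in $K\setminus B$ to its only neighbor in $X$. There are at most $|B|$ edges of each kind.
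\end{proof}

\subparagraph*{Only pendant edges remain.}
Let $L$ be the set of leaves, and $S$ the set of centers, of stars of $G\setminus X$, in both cases omitting the vertices of $K$. A vertex of $L$ is adjacent only to its center and to at most one vertex of $X$. Hence Lemma~\ref{lem:two} applies, and we have to look for a feasible labeling of
\[
H=G\setminus L=G[K\cup S].
\]
The star of a vertex $s\in S$ avoids $B$. So all its leaves are in $L$, and $s$ has at most one neighbor in $H$, which belongs to $X$. We call $G[K]$ and the graphs $G[K\cup\{s\}]$, for $s\in S$, the \emph{pieces} of $H$.

\begin{claim}\label{cl:pieces}
An edge-labeling of $H$ is feasible if and only if its restriction to every piece is feasible.
\end{claim}

\begin{proof}
Restricting a labeling creates no paths, so it preserves feasibility. Conversely, suppose that all the restrictions are feasible. Every cycle of $H$ lies in $G[K]$, so the labeling is good by Observation~\ref{obs:cycle}. If $a,b\in S$, then $\ell(a,b)=0$, and~\eqref{eq:feasible} follows from goodness. Any other pair $a,b$ lies in a piece. This piece contains all paths of $H$ between $a$ and $b$, because a vertex of degree at most one is never internal to a path. So~\eqref{eq:feasible} holds again.
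\end{proof}

\subparagraph*{The algorithm.}
For each labeling $\mu\colon E(G[K])\to[2m+1]$, run the following two tests.
\begin{enumerate}
\item Check that $\mu$ is feasible.
\item For each $s\in S$, check that $\mu$ extends to a feasible labeling of $G[K\cup\{s\}]$, by trying all labels in $[2m+1]$ on the edge at $s$, if there is one.
\end{enumerate}
Report that $G$ is good if some $\mu$ passes both tests, and that it is bad otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu$ passes, then its extensions together form a labeling of $H$. It is feasible by Claim~\ref{cl:pieces}, and Lemma~\ref{lem:two} extends it to a \gel of $G$.

If $G$ is good, then $H$ has a feasible labeling by Lemma~\ref{lem:two}. Let $c_1<\dots<c_r$ be its values on $G[K]$, so that $r\le m$. Replace each label $c_i$ by $2i$, and every other label $t$ by $2j+1$, where $j$ is the number of values $c_i$ below $t$. A piece has at most one edge outside $G[K]$, so any two of its labels compare as they did before. Every piece is thus still feasibly labeled, now with labels in $[2m+1]$, and some $\mu$ passes.

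There are $(2m+1)^m$ choices of $\mu$, and each requires at most $1+(2m+1)n$ feasibility checks. A piece has at most $m+1$ edges, so one check takes time $2^{m}\cdot n^{\Ocal(1)}$ even if we find the increasing paths by listing all sets of edges. Since $m\le5k^2$, the total time is $2^{\Ocal(k^2\log k)}\cdot n^{\Ocal(1)}$.
\end{proof}

\section{Polynomial kernel for GEL with a star-forest modulator}
\label{sec:kernel}

The algorithm never needs to know which labels pass the second test. Describing them leads to the intervals considered in~\cite[Section~5]{AAMSS}. Finitely many intervals have a common point as soon as they meet pairwise, and this lets us discard all but $\Ocal(k^3)$ stars.

\begin{theorem}\label{thm:kernel}
Given a graph $G$ and a star-forest modulator $X$ of $G$ of size $k$, one can compute in polynomial time a subgraph $G'$ of $G$, with $\Ocal(k^3)$ vertices and edges, that is good if and only if $G$ is good.
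\end{theorem}

\begin{proof}
If $G$ contains $K_3$ or $K_{2,3}$, we output this subgraph. Otherwise let $K$, $L$, $S$, and $\ell$ be as in Section~\ref{sec:fpt}. For $s\in S$, let $W_s=\{w\in K\mid \ell(s,w)=2\}$, and note that $W_s\subseteq X$. Consider each triple $(z,w,w')\in X^3$, allowing $w=w'$. If some $s\in S$ is adjacent to $z$ and satisfies $w,w'\in W_s$, then \emph{mark} one such $s$, together with its at most four leaves adjacent to $w$ or $w'$.

Let $G'$ be induced by $K$, the marked vertices, and the vertices of $L$ with two neighbors in $K$. Each of the latter is a common neighbor of a vertex of $X$ and a vertex of $K\setminus X$, so there are at most $2k|K|$ of them. At most $5k^3$ vertices are marked. The edges of $G'$ outside $G[K]$ number at most two per vertex of $L\cap V(G')$ plus one per marked center. By Claim~\ref{cl:core}, $G'$ has the stated size.

If $G$ is good, then so is $G'$. Conversely, let $\lambda$ be a \gel of $G'$. By the first paragraph of the proof of Lemma~\ref{lem:two}, its restriction to $G'\setminus L$ satisfies~\eqref{eq:feasible} for every pair whose common neighbors in $L$ all belong to $G'$. In particular, its restriction $\mu$ to $G[K]$ is feasible. By Claim~\ref{cl:pieces} and Lemma~\ref{lem:two}, it suffices to extend $\mu$ to a feasible labeling of $G[K\cup\{s\}]$ for each $s\in S$. Every extension is good and creates no path between vertices of $K$. So we only have to ensure~\eqref{eq:feasible} for the pairs $s,w$ with $w\in K$ and $\ell(s,w)\in\{1,2\}$.

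This is automatic if $s$ has no neighbor in $K$. Otherwise let $z\in X$ be its neighbor, and let $t$ be the label to be given to $sz$. As $G$ has no triangle, $\ell(s,z)=0$. For $w\in K\setminus\{z\}$, let $\alpha_w$ be the first label on the increasing $(z,w)$-path of $G[K]$, or $-\infty$ if there is no such path. Let $\beta_w$ be the last label on the increasing $(w,z)$-path of $G[K]$, or $+\infty$ if there is none. These values depend only on $\mu$, $z$, and $w$. We have $p(s,w)=1$ exactly when $t\le\alpha_w$, and $p(w,s)=1$ exactly when $t\ge\beta_w$. The conditions on $t$ are therefore
\[
\alpha_w<t<\beta_w\quad\text{if }\ell(s,w)=2,
\qquad\qquad
t\notin[\beta_w,\alpha_w]\quad\text{if }\ell(s,w)=1.
\]

Let $w,w'\in W_s$, and let $s'$ be the center marked for $(z,w,w')$. Under $\lambda$, the pairs $s',w$ and $s',w'$ satisfy~\eqref{eq:feasible}, so $\alpha_w<\lambda(s'z)<\beta_{w'}$. As this holds for all $w,w'\in W_s$, the conditions of the first kind define a non-empty open interval.

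It remains to show that $\alpha_w\le\beta_w$ for every $w$. Each condition of the second kind then excludes at most one value, and a suitable $t$ exists. Suppose that $\beta_w<\alpha_w$. Then both paths exist and are edge-disjoint, so the $(w,z)$-path followed by the $(z,w)$-path is a closed walk with non-decreasing labels and no repeated edge. As in~\cite[Section~2.1]{MMP}, take a shortest closed subwalk of positive length. It is a cycle $v_0v_1\dots v_qv_0$ with non-decreasing labels. Now $v_0v_1\dots v_q$ and the edge $v_0v_q$ are two increasing $(v_0,v_q)$-paths, although $\mu$ is good. This contradiction completes the proof.
\end{proof}

Since $X\cap V(G')$ is a star-forest modulator of $G'$, Theorem~\ref{thm:kernel} provides a polynomial kernel. Applying Theorem~\ref{thm:main} to $G'$ decides \GEL in time $2^{\Ocal(k^2\log k)}+n^{\Ocal(1)}$.

\end{document}
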